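\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Bounded commutators without doubling]
{The necessity of bounded commutators for rough kernels and non-doubling function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the norm of a commutator of a homogeneous singular integral controls the $BMO$ norm of the symbol on every quasi-normed function lattice if and only if the kernel does not vanish almost everywhere on a half-space. For such kernels, the doubling hypotheses in the two-space criterion of Guo, Lian and Wu can be deleted for $BMO$, Lipschitz spaces and their $A_\infty$-weighted versions. If doubling is kept, every nonzero kernel is admissible. Complex symbols, iterated commutators and endpoint estimates with arbitrary weights are included.
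\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega$ be a complex measurable function on $\Sph$, let $\alpha\in\R$, and let $T$ be an operator with the convolution kernel
\[
 K(z)=\Omega(z/|z|)\,|z|^{\alpha-n}.
\]
The commutators of $T$ with a complex function $b$ are
\[
 T_b^1f=[b,T]f=bTf-T(bf),\qquad T_b^k=[b,T_b^{k-1}],\quad k\ge2 .
\]

A lower bound for $T_b^k$ recovers the oscillation of $b$ from the boundedness of $T_b^k$ between two spaces $X$ and $Y$. The first such bounds, for smooth kernels and Lebesgue spaces, are due to Coifman, Rochberg and Weiss \cite{CRW}, Janson \cite{J} and Uchiyama \cite{U}. Guo, Lian and Wu \cite[Theorem 2.1]{GLW} found a criterion for general quasi-Banach function spaces. Besides a scaling relation between $X$ and $Y$, it requires a sign and a continuity property of $\Omega$ on an open set, two auxiliary spaces, and a doubling property of $X$ or $Y$.

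Our aim is to determine which of these requirements are needed. There are two separate issues.
\begin{enumerate}
\item \emph{The kernel.} On Lebesgue spaces with Muckenhoupt weights this is settled. After the work of Lerner, Ombrosi and Rivera-R\'ios \cite{LOR}, Hyt\"onen \cite{H} admitted every nonzero $\Omega\in L^1(\Sph)$. Li and Li \cite{LL} added complex symbols for $k\ge2$, and Wen and Wu \cite{WW} treated the endpoint. The results for general spaces in \cite{CC,GLW,TYYZ} need smoothness or a fixed sign on an open set. We show that in the doubling setting every nonzero kernel is admissible, and that auxiliary spaces are never needed.
\item \emph{The spaces.} The arguments just mentioned test the commutator on one cube and evaluate it on another. They then use doubling or a Muckenhoupt-type condition to compare the two cubes. The only lower bound we know of that avoids this is due to Isralowitz, Pott and Treil \cite{IPT}, and concerns the full system of Riesz transforms on weighted $L^p$ spaces. Our main result removes doubling for all function lattices and for a single rough kernel, provided that $\Omega$ does not vanish a.e.\ on a hemisphere. This condition is also necessary.
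\end{enumerate}
The first improvement comes from sharpening known methods. The second needs a different argument. Instead of comparing two cubes, we construct a closed chain of cubes, along which the norms of the characteristic functions cannot decrease at every step.

Section 2 treats the doubling setting (Theorem \ref{thm:doubling}). Section 3 contains the main result (Theorem \ref{thm:main}) and the geometric proposition behind it. In Section 4 we show that the remaining hypothesis on the oscillation space cannot be omitted, and give applications. Multilinear commutators are not considered.

\section{The structure and technique theorems in the doubling setting}
Cubes are closed, with sides parallel to the axes. We write $\ell(Q)$ for the side length of $Q$, $tQ$ for its concentric dilate, and $b_Q$ for the mean of $b$ over $Q$. A function space $X$ is given by a homogeneous functional $\|\cdot\|_X$ on the measurable functions, with values in $[0,\infty]$.

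\medskip
\noindent\textbf{Basic assumptions}:
\begin{enumerate}[(i)]
\item $|f|\le|g|$ a.e.\ implies $\|f\|_X\le\|g\|_X$;
\item $\|f+g\|_X\le\kappa_X(\|f\|_X+\|g\|_X)$;
\item $0<\|\chi_Q\|_X<\infty$ for every cube $Q$.
\end{enumerate}
Neither completeness nor the Fatou property is assumed.

Fix $k\ge1$ and $b\in L^k_{\rm loc}(\R^n)$. All we use about the commutator is that, for bounded $f$ with compact support,
\[
 T_b^kf(x)=\int(b(x)-b(y))^kK(x-y)f(y)\,dy
\]
for a.e.\ $x\notin\operatorname{supp}f$ at which the integral converges absolutely. The operator norm will be replaced by the smaller quantity
\[
 \N=\sup\Big\{\frac{\|T_b^kf\|_Y}{\|\chi_Q\|_X}:\ Q\text{ a cube},\ |f|\le\chi_Q\Big\}\le\|T_b^k\|_{X\to Y}.
\]

For a positive function $\mu$ on cubes, put
\[
 \|b\|_{BMO_\mu}=\sup_Q\frac1{\mu(Q)}\int_Q|b-b_Q|.
\]
The scaling relation between $X$, $Y$ and $\mu$ is
\begin{equation}\label{scaling}
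 \|\chi_Q\|_X\le C_0\|\chi_Q\|_Y\Big(\frac{\mu(Q)}{|Q|}\Big)^k|Q|^{\alpha/n}\quad\text{for all cubes }Q.
\end{equation}
The two doubling conditions, each for all $t>1$ and all $Q$, are:
\begin{enumerate}[(a)]
\item $\|\chi_{tQ}\|_Y\le C_t\|\chi_Q\|_Y$;
\item $\|\chi_{tQ}\|_X\le C_t\|\chi_Q\|_X$, and $\mu(Q')\le C_t\mu(Q)$ for all translates $Q'\subset tQ$ of $Q$.
\end{enumerate}
In \cite{GLW} the last condition is written as $\mu(tQ)\le C_t\mu(Q)$. It is applied there in the form above, which follows from the written one when $\mu$ is increasing.

\medskip
{\bf Theorem A} (\cite[Theorem 2.1]{GLW}).\quad{\it Let $k=1$ and $-1\le\alpha<n$. Let $X,Y$ be quasi-Banach function spaces with the Fatou property, satisfying \eqref{scaling} and one of {\rm(a), (b)}. Suppose that $0<c\le\Omega\le C$ or $0<c\le-\Omega\le C$ on a nonempty open set $E\subset\Sph$. Suppose also that $\Omega$ has a mean continuity property on $E$, measured in an auxiliary space $Z$ which is invariant under translations and dilations after normalization, and that $Y\cdot Z\subset\widetilde Y$ and $\|\chi_Q\|_{\widetilde Y}\sim\|\chi_Q\|_Y\|\chi_Q\|_Z$ for a second auxiliary space $\widetilde Y$. Then $\|b\|_{BMO_\mu}\lesssim\|[b,T]\|_{X\to Y}$.}

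\medskip
A family $\mathcal S$ of cubes is \emph{sparse} if there are disjoint sets $E_P\subset P$, $P\in\mathcal S$, with $|E_P|\ge|P|/2$. We say that $\mu$ has the \emph{packing property} if
\[
 \sum_{P\in\mathcal S}\mu(P)\le C_\mu\,\mu(Q)
\]
for every $Q$ and every sparse family of subcubes of $Q$. In particular, $\mu(P)\le C_\mu\mu(Q)$ for $P\subset Q$. If $w\in A_\infty$ and $\beta\ge0$, then $\mu(Q)=w(Q)^{1+\beta/n}$ has this property, because $w(P)\lesssim w(E_P)$. This covers $BMO$, the spaces ${\rm Lip}_\beta$ (see \cite{M}), and their weighted versions.

For $0<\lambda<1$, the local mean oscillation of $b$ is
\[
 \omega_\lambda(b;Q)=\min\big\{r\ge0:\ |\{y\in Q:|b(y)-c|>r\}|\le\lambda|Q|\text{ for some }c\in\mathbb C\big\}.
\]
The minimum exists by compactness and Fatou's lemma. Throughout,
\[
 \lambda_0=2^{-n-3},\qquad\lambda_1=3^{-n}\lambda_0/2,\qquad\lambda_2=\lambda_1/2 .
\]
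Lerner's formula \cite{L}, in the form due to Hyt\"onen \cite{H14}, states the following. If $f$ is real and $m$ is a median of $f$ on $Q$, then $|f-m|\le2\sum_{P\in\mathcal S}\omega_{\lambda_0}(f;P)\chi_P$ a.e.\ on $Q$, for some sparse family $\mathcal S$ of subcubes of $Q$. As in \cite[Lemma 2.1]{LOR}, we integrate this for the real and imaginary parts of $b$. If $\mu$ has the packing property, the result is
\begin{equation}\label{JS}
 \|b\|_{BMO_\mu}\le8C_\mu\sup_Q\frac{|Q|}{\mu(Q)}\,\omega_{\lambda_0}(b;Q).
\end{equation}

\begin{theorem}[Structure, doubling case]\label{thm:doubling}
Let $X,Y,\mu$ satisfy \eqref{scaling} and one of {\rm(a), (b)}. Let $\Omega$ be integrable on a nonempty open set $E\subset\Sph$, and assume one of the following:
\begin{enumerate}[(1)]
\item $\Omega$ is not a.e.\ zero on $E$, and $\mu$ has the packing property;
\item $\operatorname{Re}(\gamma\Omega)\ge c(1+|\Omega|)$ a.e.\ on $E$, for some $c>0$ and $|\gamma|=1$.
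\end{enumerate}
Then $\|b\|_{BMO_\mu}^k\lesssim\N$.
\end{theorem}

\begin{proof}
Fix $Q$. Put $B_Q=\omega_{\lambda_0}(b;Q)$ in case (1), and $B_Q=(|Q|^{-1}\int_Q|b-b_Q|^k)^{1/k}$ in case (2). Proposition \ref{prop:translate} below gives a translate $Q'\subset tQ$ of $Q$, with $t$ independent of $Q$, and functions $|f_1|,|f_2|\le\chi_Q$ such that
\begin{equation}\label{pointwise}
 |Q|^{\alpha/n}B_Q^k\lesssim|T_b^kf_1|+|T_b^kf_2|\quad\text{a.e. on }Q'.
\end{equation}
Hence $|Q|^{\alpha/n}B_Q^k\|\chi_{Q'}\|_Y\lesssim\N\|\chi_Q\|_X$. Note that $Q\subset tQ'$ as well. Applying \eqref{scaling} to $Q$ under (a), and to $Q'$ under (b), we get
\begin{equation}\label{shifted}
 \|\chi_Q\|_X\lesssim\|\chi_{Q'}\|_Y(\mu(Q)/|Q|)^k|Q|^{\alpha/n}.
\end{equation}
Thus $B_Q\lesssim\N^{1/k}\mu(Q)/|Q|$. Now use \eqref{JS} in case (1), and H\"older's inequality in case (2).
\end{proof}

\begin{remark}
Case (2) contains Theorem A, without the continuity condition and without $Z$ and $\widetilde Y$. Case (1) contains the lower bound of \cite{TYYZ}, since boundedness of the maximal operator on $Y$ implies (a). The hypothesis $\|\chi_Q\|_X\|\chi_Q\|_{Y'}\lesssim|Q|^{1+\alpha/n}$ of \cite{CC}, applied to $tQ$, gives \eqref{shifted} with $\mu(Q)=|Q|$. So the linear theorem of \cite{CC} also holds for every nonzero $\Omega\in L^1(\Sph)$.
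\end{remark}

We now turn to the pointwise estimates. If $K(h)\ne0$ and $0<\rho<|h|$, let
\[
 \theta(h,\rho)=\frac1{|K(h)|\,|B(h,\rho)|}\int_{B(h,\rho)}|K(z)-K(h)|\,dz .
\]
Let $\G$ be the set of $h\neq0$ such that $K(h)\ne0$ and $\theta(h,\rho)\to0$ as $\rho\to0$. Since $\theta(th,t\rho)=\theta(h,\rho)$, the set $\G$ is a cone. Define $\eta,\delta,\varepsilon>0$ by
\[
 (1+2\eta)^k=3/2,\qquad\delta=\min\{\lambda_2,\eta^4/18\},\qquad\varepsilon=\delta/6 .
\]
For disjoint cubes $P,P'$, possibly of different sizes, we write $P\to P'$ if there is a number $K_{P,P'}\ne0$ such that
\[
 \int_P|K(x-y)-K_{P,P'}|\,dy\le\varepsilon|K_{P,P'}||P|\quad\text{for all }x\in P'.
\]
This relation is preserved by the maps $x\mapsto x_0+\ell x$, $\ell>0$, which multiply $K_{P,P'}|P|$ by $\ell^\alpha$. Taking $K_{P,P'}=K(h)$, we see that for $h\in\G$ and $\rho<|h|$,
\begin{equation}\label{criterion}
 P'-P\subset B(h,\rho)\ \text{ and }\ \theta(h,\rho)|B(h,\rho)|\le\varepsilon|P|\quad\Longrightarrow\quad P\to P'.
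\end{equation}
For each cube $P$, put $\omega_P=\omega_{\lambda_2}(b;P)$ and fix a constant $c_P$ at which this minimum is attained.

Pointwise estimates with two test functions come from \cite[Proposition 2.2]{GLW}. Freezing a rough kernel at a Lebesgue point comes from \cite{LOR,H}. The case distinction in the next two proofs is close to the one in \cite{LL}. What we need in addition is an estimate valid almost everywhere on $P'$, since in a general space $Y$ a subset of large measure may have negligible norm.

\begin{proposition}[Technique, rough kernel, a pair of cubes]\label{prop:pair}
If $P\to P'$, then there are functions $|f_1|,|f_2|\le\chi_P$ such that
\[
 |K_{P,P'}||P|\,\big(\omega_P+|b(x)-c_P|\big)^k\le C_{n,k}\big(|T_b^kf_1(x)|+|T_b^kf_2(x)|\big)\quad\text{for a.e. }x\in P'.
\]
\end{proposition}

\begin{proof}
If $F\subset P$, $|F|\ge\delta|P|$ and $|g-1|\le1/2$ on $F$, then for $x\in P'$,
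\begin{equation}\label{frozen}
 \Big|\int_Fg(y)K(x-y)\,dy\Big|\ge|K_{P,P'}|\Big(\frac{|F|}2-\frac32\varepsilon|P|\Big)\ge\frac\delta4|K_{P,P'}||P|.
\end{equation}
Put $r=\omega_P$. If $r=0$, apply this with $F=\{y\in P:b(y)=c_P\}$ and $g=1$, and take $f_1=\chi_F$, $f_2=0$.

Let $r>0$. On at least half of $P$, the function $b$ takes values in the closed disc with centre $c_P$ and radius $r$. This disc is covered by at most $9\eta^{-4}$ closed discs of radius $\eta^2r$ centred in it. So there is $a$ with $|a-c_P|\le r$ for which
\[
 F_1=\{y\in P:|b(y)-a|\le\eta^2r\}
\]
has measure at least $\delta|P|$. By the minimality of $r$, so does $F_2=\{y\in P:|b(y)-a|>r/2\}$. Take
\[
 f_1=\chi_{F_1},\qquad f_2=(r/2)^k(a-b)^{-k}\chi_{F_2}.
\]
If $|b(x)-a|\ge\eta r$, then for $y\in F_1$,
\[
 (b(x)-b(y))^k=(b(x)-a)^kg(y),\qquad|g(y)-1|\le(1+\eta)^k-1\le1/2,
\]
and $r+|b(x)-c_P|\le(1+2/\eta)|b(x)-a|$. If $|b(x)-a|<\eta r$, then for $y\in F_2$,
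\[
 (b(x)-b(y))^kf_2(y)=(r/2)^kg(y),\qquad|g(y)-1|\le(1+2\eta)^k-1=1/2,
\]
and $r+|b(x)-c_P|\le3r$. In both cases \eqref{frozen} gives the claim.
\end{proof}

\begin{proposition}[Technique, rough kernel, translated cubes]\label{prop:translate}
Let $\Omega$ be as in case {\rm(1)} or {\rm(2)} of Theorem \ref{thm:doubling}, and let $B_Q$ be the corresponding oscillation. There is $t>1$ such that for every cube $Q$, \eqref{pointwise} holds with a translate $Q'\subset tQ$ of $Q$ and some $|f_1|,|f_2|\le\chi_Q$. The constant is independent of $Q$ and $b$.
\end{proposition}

\begin{proof}
In case (1), Lebesgue's differentiation theorem gives a point $h\in\G$. Put $Q'=Q+s\ell(Q)h$. By \eqref{criterion}, for a fixed large $s$ we have $Q\to Q'$ with $|K_{Q,Q'}||Q|\sim|Q|^{\alpha/n}$. Since $B_Q\le\omega_Q$, Proposition \ref{prop:pair} applies.

In case (2), define $Q'$ in the same way with $h\in E$. For a fixed large $s$, every $z\in Q'-Q$ satisfies $z/|z|\in E$ and $|z|\sim\ell(Q)$. For a.e.\ such $z$ and every $g\in\mathbb C$ with $|g-1|\le c/2$,
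\begin{equation}\label{sector}
 \operatorname{Re}(\gamma gK(z))\ge c|z|^{\alpha-n}\gtrsim|Q|^{\alpha/n-1}.
\end{equation}
We may assume that $B=B_Q>0$. Choose $\sigma>0$ with $(1+4\sigma)^k-1\le c/2$. Since $|b-b_Q|\le2B$ on half of $Q$, there is $a$ such that $F_1=\{y\in Q:|b(y)-a|\le\sigma^2B\}$ has measure $\gtrsim|Q|$. The $L^k$ average of $b-a$ over $Q$ is at least $B/2$. Hence $F_2=\{y\in Q:|b(y)-a|>B/4\}$ satisfies
\[
 \int_{F_2}|b-a|^k\ge(2^{-k}-4^{-k})B^k|Q|.
\]
Take $f_1=\chi_{F_1}$ and $f_2=|a-b|^k(a-b)^{-k}\chi_{F_2}$. The integrals defining $T_b^kf_j$ converge absolutely a.e.\ on $Q'$, by Fubini's theorem.

If $|b(x)-a|\ge\sigma B$, then $(b(x)-b(y))^k=(b(x)-a)^kg(y)$ on $F_1$. Otherwise $(b(x)-b(y))^kf_2(y)=|a-b(y)|^kg(y)$ on $F_2$. In both cases $|g-1|\le c/2$, and integration of \eqref{sector} gives \eqref{pointwise}.
\end{proof}

\section{The structure and technique theorems in the non-doubling setting}
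We first recall the result for arbitrary weights mentioned in the introduction, in its scalar form.

\medskip
{\bf Theorem B} (\cite{IPT}).\quad{\it Let $R_1,\dots,R_n$ be the Riesz transforms, let $1<p<\infty$, and let $u,v$ be weights. Then
\[
 \sup_Q\frac1{|Q|}\int_Q\Big(\frac1{|Q|}\int_Q\frac{|b(x)-b(y)|^{p'}}{u(y)^{p'/p}}\,dy\Big)^{p/p'}v(x)\,dx\lesssim\max_j\|[b,R_j]\|^p_{L^p(u)\to L^p(v)}.
\]}

For $p=2$ and $u=v$, symmetrization in $x$ and $y$ shows that the left side dominates $\|b\|_{BMO}^2$. We obtain a lower bound of this kind for all spaces, under the condition
\begin{equation}\label{hemi}
 \Omega\in L^1(\Sph),\quad\text{and $\Omega$ does not vanish a.e.\ on any open hemisphere.}
\end{equation}
Every nonzero odd or even $\Omega\in L^1(\Sph)$ satisfies \eqref{hemi}. So do kernels supported on a nowhere dense set of arbitrarily small measure without antipodal points, when $n\ge2$.

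\begin{theorem}[Structure, non-doubling case]\label{thm:main}
\leavevmode
\begin{enumerate}[(1)]
\item Suppose that $\Omega$ satisfies \eqref{hemi}. Let $X,Y,\mu$ satisfy \eqref{scaling}, and let $\mu$ have the packing property. Then
\[
 \|b\|_{BMO_\mu}^k\le C\N\le C\|T_b^k\|_{X\to Y},
\]
where $C$ depends only on $n,k,\alpha,\Omega,\kappa_Y,C_0$ and $C_\mu$.
\item Suppose that $\Omega\in L^1(\Sph)$ vanishes a.e.\ on an open hemisphere. Let $\alpha=0$ and $1\le p<\infty$. Then there are a weight $w$ and a function $b\notin BMO$ such that $T_b^k$ is bounded on $L^p(w)$ for all $k\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Proposition \ref{prop:ordered} below with $\nu(P)=\|\chi_P\|_Y$, and take quasi-norms in $Y$. Using \eqref{scaling} for $P_1$ and $P_2$, together with $\mu(P_i)\le C_\mu\mu(Q)$ and $\nu(P_i)\le\nu(P')$, we get
\[
 |Q|^{\alpha/n}\omega_{\lambda_0}(b;Q)^k\,\nu(P')\lesssim\N\sum_{i=1}^2\|\chi_{P_i}\|_X\lesssim\N\,\nu(P')\Big(\frac{\mu(Q)}{|Q|}\Big)^k|Q|^{\alpha/n}.
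\]
Cancel $\nu(P')$ and apply \eqref{JS}.

(2) Let $\xi$ be a unit vector such that $K=0$ a.e.\ on $\{z\cdot\xi<0\}$. Take $b(x)=x\cdot\xi$ and $w=e^{-pb}$. Then $b\notin BMO$, and
\[
 e^{-b}\,T_b^kf=H*(e^{-b}f),\qquad H(z)=(z\cdot\xi)^ke^{-z\cdot\xi}K(z).
\]
In polar coordinates, $\|H\|_{L^1}\le(k-1)!\,\|\Omega\|_{L^1(\Sph)}$. Young's inequality finishes the proof.
\end{proof}

\begin{proposition}[Technique, ordered cubes, pointwise estimates]\label{prop:ordered}
Assume \eqref{hemi}. There is $C=C(n,k,\alpha,\Omega)$ with the following property. Let $Q$ be a cube, and let $\nu$ be any real function on the subcubes of $Q$. Then there are cubes $P_1,P_2,P'\subset Q$ and functions $f_{ij}$, $i,j\in\{1,2\}$, such that
\[
 |P_i|\ge|Q|/C,\qquad\nu(P_i)\le\nu(P'),\qquad|f_{ij}|\le\chi_{P_i},
\]
and
\[
 |Q|^{\alpha/n}\omega_{\lambda_0}(b;Q)^k\le C\sum_{i,j}|T_b^kf_{ij}|\quad\text{a.e. on }P'.
\]
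\end{proposition}

The rest of the section proves this proposition, along the following lines. If no such cubes exist, then $\nu$ must decrease whenever we pass through a small cube on which $b$ oscillates (Lemma \ref{lem:relay}). If $b$ oscillates on $Q$, then in the limit these small cubes either fill a set of positive measure or separate $Q$. In both cases there is a closed chain through them (Lemma \ref{lem:dichotomy}), which is impossible.

We begin with the geometry. We use the following consequence of the continuity of translations in $L^1$, and refer to it as \emph{Steinhaus' lemma}. If $A\subset\R^d$ has positive measure and $v_1,\dots,v_m$ are short enough, then $\bigcap_j(A-v_j)$ has positive measure.

\begin{proposition}[Technique, cycles in separating sets]\label{prop:cycle}
Let $n\ge2$. Let $u_0,\dots,u_n$ be nonzero vectors with sum $0$, let $\Gamma_i$ be open convex cones with $u_i\in\Gamma_i$, and put $\Gamma=\bigcup_i\Gamma_i$. Let $O\subset\R^n$ be open and connected, and let $Z\subset\R^n$ be closed. Suppose that $|Z\cap O|>0$ or that $O\setminus Z$ is disconnected. Then there is $p\in O$ such that every neighbourhood of $p$ contains a \emph{cycle} in $Z$, that is, points $p_1,\dots,p_l\in Z$ with
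\[
 p_{i+1}-p_i\in\Gamma+\Gamma\quad(1\le i\le l),\qquad p_{l+1}=p_1 .
\]
\end{proposition}

\begin{proof}
Note that $\Gamma\subset\Gamma+\Gamma$. If $|Z\cap O|>0$, let $p\in O$ be a density point of $Z$. In any neighbourhood of $p$, Steinhaus' lemma gives points $x+s(u_1+\dots+u_i)\in Z$, $0\le i\le n$, with $s>0$. They form a cycle. From now on we assume that $|Z\cap O|=0$ and that $O\setminus Z$ is disconnected.

\emph{Step 1: localization.} Let $G$ be a component of $O\setminus Z$. Then $O\cap\partial G\subset Z$. The set $O\setminus\overline G$ is a nonempty proper open subset of $O$, so it has a boundary point in $O$. Take $x\in O\setminus\overline G$ close to that point, and let $p$ be a point of $\overline G$ nearest to $x$. The open ball $B$ with diameter $[x,p]$ satisfies
\[
 \overline B\subset O,\qquad\overline B\cap\overline G=\{p\}.
\]
Let $\xi$ be the outer normal of $B$ at $p$. Replace $u_0$ by $u_0-nt\xi$ and the other $u_i$ by $u_i+t\xi$, with $t>0$ small. In this way we may assume that $u_i\cdot\xi\ne0$ for all $i$. After relabelling, $u_0\cdot\xi<0$.

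Let $U$ be a neighbourhood of $p$, so small that for $y\in U$ all the lines $y+\R u_i$ and the ray $y+(0,\infty)u_0$ meet $B$. Choose a slightly larger open ball $B'$, concentric with $B$, such that $\overline{B'}\subset O$, $\overline{B'}\cap\overline G\subset U$, and $Z\cap\partial B'$ has surface measure zero. Put
\[
 D=G\cap B',\qquad Z_0=\partial D\cap\partial G .
\]
Then $D$ is nonempty and open, $Z_0$ is a compact subset of $Z\cap U$, and $\partial D\setminus Z_0\subset\partial B'$.

Let $\ell$ be a line with direction $u_i$. We call the components $(a,a')$ of $\ell\cap D$, oriented by $u_i$, the \emph{intervals} of $\ell$. If both endpoints of an interval were on $\partial B'$, it would be a whole chord of $B'$. It would then meet $B$, which is disjoint from $D$. Thus
\begin{equation}\label{endpoint}
 \text{every interval has an endpoint in }Z_0 .
\end{equation}
For $i=0$ we always have $a'\in Z_0$, because the forward ray reaches $B$ before it leaves $B'$.

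Suppose, for a contradiction, that $Z_0$ contains no cycle.

\emph{Step 2: a set that cannot be left.} Fix $o\in D$ and define
\[
 R_1=Z_0\cap(o+\Gamma_0),\qquad R_{j+1}=Z_0\cap(R_j+\Gamma+\Gamma),\qquad R=\bigcup_{j\ge1}R_j,
\]
\[
 V=R\cup\big(\partial D\cap(R+\Gamma)\big).
\]
Since $\Gamma$ is open, $R$ is relatively open in $Z_0$, and
\begin{equation}\label{closed}
 Z_0\cap(\overline R+\Gamma+\Gamma)\subset R,\qquad\partial D\cap(\overline R+\Gamma)\subset V.
\end{equation}
In particular $V\setminus R\subset\partial D\setminus Z_0\subset\partial B'$. Every interval $(a,a')$ satisfies
\begin{equation}\label{monotone}
 a\in V\quad\Longrightarrow\quad a'\in V .
\end{equation}
This is clear if $a\in R$. If $a\in V\setminus R$, then $a'\in Z_0$ by \eqref{endpoint} and $a'\in R+\Gamma+\Gamma$, so $a'\in R$.

Next, $V\cap(o-\Gamma_0)=\emptyset$. Indeed, let $a$ belong to this set. There are $p_1\in R_1$ and $p_2,\dots,p_l\in Z_0$, with consecutive differences in $\Gamma+\Gamma$, such that $a-p_l\in\Gamma\cup\{0\}$. Also $p_1-a\in\Gamma_0+\Gamma_0=\Gamma_0$. Hence $p_1-p_l\in\Gamma+\Gamma$, and we have a cycle.

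Consider a line with direction $u_0$ through a point $y$ close to $o$. Since $D$ contains a ball around $o$, the interval containing $y$ has $a\in o-\Gamma_0$ and $a'\in o+\Gamma_0$, and so $a'\in R_1$. Therefore
\begin{equation}\label{strict}
 \text{every $u_0$-line passing near $o$ has an interval with $a\notin V$ and $a'\in V$.}
\end{equation}

\emph{Step 3: exceptional lines.} Let $\pi_i$ be the orthogonal projection onto $u_i^\perp$. The set $W=\overline R\setminus R\subset Z_0$ is compact. We claim that $\pi_i(W)$ is a null set in $u_i^\perp$.

Suppose not. The vectors $\pi_iu_j$, $j\ne i$, have sum $0$. By Steinhaus' lemma, for some $s>0$ the set $\pi_i(W)$ contains the vertices of a closed polygon with sides $s\pi_iu_j$, $j\ne i$. Lift these vertices to $W$. We get a closed polygon with sides $su_j+t_ju_i$, $j\neq i$. Its sides add up to zero, so $\sum_jt_j=s$ and some $t_j$ is positive. The corresponding side lies in $\Gamma+\Gamma$. By \eqref{closed} it ends at a point of $R$, which is absurd.

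It follows that almost every line with direction $u_i$ misses $W\cup(Z_0\cap\partial B')$. We call such lines \emph{good}. If $\ell$ is good, then $V\cap\ell$ is compact, being the union of $\overline R\cap\ell$ and at most two points. Moreover, each point of $V\cap\ell$ is interior to $V$ relative to $\partial D$. For points of $R+\Gamma$ this is clear. A point of $R\cap\ell$ is not on $\partial B'$, so $\partial D$ coincides with $Z_0$ near it, and $R$ is open in $Z_0$. Thus $V\cap\ell$ is empty or has positive distance from $\partial D\setminus V$.

\emph{Step 4: a flux identity.} For $\rho>0$, let
\[
 \psi_\rho(x)=\min\{1,\rho^{-1}\dist(x,\partial D\setminus V)\},\qquad I_\rho(\ell)=\sum_{(a,a')}\big(\psi_\rho(a')-\psi_\rho(a)\big),
\]
where the sum runs over the intervals of $\ell$. The function $\psi_\rho$ is $\rho^{-1}$-Lipschitz. By Fubini's theorem,
\begin{equation}\label{flux}
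 \sum_{i=0}^n|u_i|\int_{\pi_i(D)}I_\rho(y+\R u_i)\,dy=\int_D\nabla\psi_\rho\cdot(u_0+\dots+u_n)\,dx=0 .
\end{equation}
If $\ell$ is good, Step 3 shows that $\psi_\rho=\chi_V$ on $\ell\cap\partial D$ for all small $\rho$. By \eqref{monotone} and \eqref{strict}, $\liminf_{\rho\to0}I_\rho(\ell)$ is nonnegative for almost all lines. It is at least $1$ for a set of $u_0$-lines of positive measure.

Fatou's lemma will contradict \eqref{flux} once we show that $I_\rho(\ell)\ge-C$ uniformly in $\rho$ and $\ell$. Terms with $a\notin V$ are nonnegative. There are at most two terms with $a\in V\setminus R$, and each is at least $-1$. If there are terms with $a\in R$, let $a_*$ be the first point of $\overline R\cap\ell$. By \eqref{closed}, the open cone $a_*+\Gamma_i$ misses $\partial D\setminus V$. So $\psi_\rho(a_*+su_i)=1$ for $s\ge C'\rho$, where $C'$ depends only on $u_i$ and $\Gamma_i$. The variation of $\psi_\rho$ on the ray $a_*+[0,\infty)u_i$ is therefore at most $C'|u_i|$. This bounds the sum of the remaining terms and completes the proof.
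\end{proof}

For the rest of this section we assume \eqref{hemi}. Then $\G$ coincides with $\{K\ne0\}$ up to a null set. Hence every point of $\G$ is a density point of $\G$.

\begin{lemma}\label{lem:directions}
There are $u_0,\dots,u_n\in\G$ with sum $0$, any $n$ of which are linearly independent. If $n\ge2$, there are also $L>0$ and open convex cones $\Gamma_i\ni u_i$, with union $\Gamma$, such that
\[
 A(v)=\{h\in\G:\ v-h\in\G,\ |h|<L|v|\}
\]
has positive measure for every $v\in\Gamma+\Gamma$.
\end{lemma}

\begin{proof}
For each unit vector $\xi$ there is $h\in\G$ with $h\cdot\xi<0$. By compactness, finitely many vectors $h$ suffice for all $\xi$, and this persists under small perturbations. There are at least $n+1$ of them. As they are density points of $\G$, we can perturb them within $\G$ so that any $n$ are independent. Their convex hull contains $0$. By Carath\'eodory's theorem and independence, $0$ is a combination of exactly $n+1$ of them with positive coefficients. The terms of this combination are the $u_i$.

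Let $n\ge2$. The segments $[u_i,u_j]$ avoid $0$. Choose $L$ so that $L|v|>\max_i|u_i|$ on all of them. Each $v\in[u_i,u_j]$ can be written as $h+h'$ with $h,h'\in\G$ and $|h|<L|v|$; at an endpoint take $h=h'=v/2$. Then $h$ is a density point of $A(v)$. So the cone $\Sigma=\{v:|A(v)|>0\}$ contains all these segments. It is open, by Steinhaus' lemma applied to a compact subset of $A(v)$ of positive measure. Hence we can take $\Gamma_i=\{su:s>0,\ |u-u_i|<r\}$ with $r$ small.
\end{proof}

\begin{lemma}\label{lem:graph}
There is an integer $M$ such that, for every cube $q$, its subdivision $\PP(q)$ into $M^n$ congruent cubes has the following properties.
\begin{enumerate}[(i)]
\item Every subfamily of total measure at least $\lambda_2|q|/2$ contains a closed path $P_1\to\dots\to P_l\to P_1$.
\item There is a subfamily $\PP_0$ of total measure at least $(1-\lambda_2/2)|q|$ such that any $P,P'\in\PP_0$ are joined by a path $P\to\dots\to P'$ in $\PP(q)$.
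\end{enumerate}
\end{lemma}

\begin{proof}
We may take $q=[0,1]^n$. Recall that $\theta(su_i,\rho)=\theta(u_i,\rho/s)$. Given $s_0>0$, \eqref{criterion} with $\rho=3\sqrt n/M$ shows that for all large $M$ and all $P,P'\in\PP(q)$,
\begin{equation}\label{step}
 x\in P,\quad x+su_i\in P',\quad s\ge s_0\quad\Longrightarrow\quad P\to P'.
\end{equation}
It remains to choose $s_0$ independently of $M$.

(i) We use the theorem of Furstenberg and Katznelson \cite{FK}. It states that for finite $S\subset\mathbb Z^n$, $\sigma>0$ and all large $m$, every subset of $\{1,\dots,m\}^n$ with at least $\sigma m^n$ elements contains a set $a+dS$, where $a\in\mathbb Z^n$ and $d\ge1$ is an integer.

Let $U\subset q$ have measure at least $\lambda_2/2$. By averaging, some translate of the lattice $s_0(\mathbb Zu_1+\dots+\mathbb Zu_n)$ has $\gtrsim s_0^{-n}$ points in $U$. In lattice coordinates they lie in a box of side $\lesssim s_0^{-1}$. So, if $s_0$ is small enough, every such $U$ contains points $x+s(u_1+\dots+u_i)$, $0\le i\le n$, with $s\ge s_0$. Now \eqref{step} gives a closed path, whose last step is $su_0$.

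(ii) Let $q_0$ be the concentric cube of measure $1-\lambda_2/2$, and let $\PP_0$ consist of the cubes that meet $q_0$. The $u_i$ span $\R^n$ and have sum $0$. So for $x,y\in q_0$ we can write $y-x=\sum_ia_iu_i$ with $1\le a_i\le C$. Go from $x$ to $y$ by repeating $m$ times the steps $a_0u_0/m,\dots,a_nu_n/m$. This path stays within $C'/m$ of $[x,y]$, hence inside $q$ for a fixed large $m$. It suffices to take $s_0\le1/m$.
\end{proof}

Fix this $M$. We say that a cube $q$ \emph{links} a cube $z$ to a cube $z'$ if
\[
 z\to P\to z'\quad\text{for all }P\in\PP(q).
\]
Let $\F$ be a finite family of cubes and let $\nu:\F\to\R$. A triple $(P_1,P_2,P')$ in $\F$ is \emph{admissible} if $P_i\to P'$ and $\nu(P_i)\le\nu(P')$ for $i=1,2$. We allow $P_1=P_2$. Put
\begin{equation}\label{tau}
 \tau=\max\big\{\omega_{P_1}+|c_{P_1}-c_{P_2}|:\ (P_1,P_2,P')\text{ is admissible}\big\},
\end{equation}
with $\tau=0$ if there is no admissible triple.

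\begin{lemma}\label{lem:relay}
Suppose that $q$ links $z$ to $z'$, where $z,z'\in\F$ and $\PP(q)\subset\F$. If $\omega_{\lambda_1}(b;q)>3\tau$, then $\nu(z')<\nu(z)$.
\end{lemma}

\begin{proof}
Suppose that $\nu(z)\le\nu(z')$. Call $P\in\PP(q)$ \emph{low} if $\nu(P)<\nu(z)$, and \emph{high} otherwise. If $P_1$ and $P_2$ are low, then $(P_1,P_2,z')$ is admissible. Thus
\begin{equation}\label{low}
 \omega_{P_1}\le\tau,\quad|c_{P_1}-c_{P_2}|\le\tau\qquad\text{for low }P_1,P_2 .
\end{equation}
Call $P\in\PP(q)$ \emph{settled} if there is a high cube $P'$ with $P\to P'$ and $\nu(P)\le\nu(P')$. In that case $(P,z,P')$ is admissible. Thus
\begin{equation}\label{settled}
 \omega_P\le\tau,\quad|c_P-c_z|\le\tau\qquad\text{for settled }P .
\end{equation}
The function $\nu$ cannot decrease strictly at every step of a closed path. So every closed path of high cubes contains a settled cube. By Lemma \ref{lem:graph}(i), the unsettled high cubes have total measure less than $\lambda_2|q|/2$.

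We claim that there is $c\in\mathbb C$ such that $\omega_P\le\tau$ and $|c_P-c|\le2\tau$ for all $P\in\PP(q)$, apart from cubes of total measure at most $\lambda_2|q|$. If some low cube is settled, this holds with $c=c_z$, by \eqref{low} and \eqref{settled}. Otherwise there is no arrow from a low cube to a high cube. By Lemma \ref{lem:graph}(ii), the cubes of $\PP_0$ are then all low or all high. The claim follows from \eqref{low} in the first case, and from \eqref{settled} in the second.

Consequently $|b-c|\le3\tau$ on $q$ outside a set of measure at most $2\lambda_2|q|=\lambda_1|q|$. This contradicts the hypothesis.
\end{proof}

Let $Q_0=[0,1]^n$. Let $\D_j$ be its subdivision into $j^n$ congruent cubes, and put $\D_j^*=\{P\in\D_j:3P\subset Q_0\}$.

\begin{lemma}\label{lem:dichotomy}
There is an integer $j$ such that every family $\W\subset\D_j^*$ satisfies one of the following.
\begin{enumerate}[(i)]
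\item There are $P_1,\dots,P_l\in\W$ and $z_1,\dots,z_l\in\D_j$, $l\ge1$, such that $3P_i$ links $z_i$ to $z_{i+1}$ for each $i$, where $z_{l+1}=z_1$.
\item Some subfamily of $\D_j^*\setminus\W$ has a connected union of measure at least $1-\lambda_0/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that for each $j$ both statements fail for some family $\W_j$. Then $\W_j\ne\emptyset$ for large $j$. Along a subsequence, the unions of the families $\W_j$ converge in the Hausdorff metric to a compact set $Z\subset Q_0$. Let $O=(0,1)^n$.

If $|Z|=0$ and $O\setminus Z$ is connected, then $O\setminus Z$ contains a connected compact set of measure at least $1-\lambda_0/2$. For large $j$, the cubes of $\D_j$ that meet this set belong to $\D_j^*\setminus\W_j$, and (ii) holds. Hence $|Z\cap O|>0$ or $O\setminus Z$ is disconnected.

Let $n\ge2$. Apply Proposition \ref{prop:cycle} with the cones of Lemma \ref{lem:directions}. We obtain a cycle $p_1,\dots,p_l\in Z$, with sides $v_i=p_{i+1}-p_i$, so close to a fixed point of $O$ that the closed balls $\overline B(p_i,L|v_i|)$ lie in $O$. Put $\rho_j=10\sqrt n/j$. By Egorov's theorem, there are compact sets $A_i\subset A(v_i)$ of positive measure such that
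\[
 \theta(h,\rho_j)+\theta(v_i-h,\rho_j)\to0\quad\text{uniformly for }h\in A_i .
\]
Choose cubes $P_i=P_i^j\in\W_j$ whose centres $x_i^j$ tend to $p_i$, with the index $i$ taken modulo $l$. By Steinhaus' lemma, $A_i-A_i$ is a neighbourhood of $0$. So for large $j$ we can write
\[
 x_{i+1}^j-x_i^j=h_i+h_i',\qquad h_i\in A_i,\quad h_i'\in v_i-A_i .
\]
For large $j$ the point $x_i^j+h_i$ lies in $Q_0$. Let $z_{i+1}\in\D_j$ contain it. Then
\[
 z_{i+1}-3P_i\subset B(h_i,\rho_j),\qquad3P_{i+1}-z_{i+1}\subset B(h_i',\rho_j).
\]
The lengths of $h_i$ and $h_i'$ are bounded below. The cubes $z_i$ and the cubes of $\PP(3P_i)$ have measure at least $c_{n,M}\rho_j^n$. By \eqref{criterion}, statement (i) holds for large $j$, a contradiction.

If $n=1$, then $\G=\R\setminus\{0\}$ and $Z\cap O\ne\emptyset$. The same construction works with $l=1$, any $p_1\in Z\cap O$, and a fixed small $h_1=-h_1'>0$.
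\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ordered}]
By the behaviour of the relation $\to$ under translations and dilations, we may assume that $Q=Q_0$. Take $j$ from Lemma \ref{lem:dichotomy}. Let $\F$ be the family of all subcubes of $Q_0$ with vertices in $(jM)^{-1}\mathbb Z^n$. It is finite and does not depend on $b$ or $\nu$. Fix the numbers $K_{P,P'}$ for all arrows in $\F$, and note that $|K_{P,P'}||P|\gtrsim1$. Define $\tau$ by \eqref{tau}, and let
\[
 \W=\{P\in\D_j^*:\ \omega_{\lambda_1}(b;3P)>3\tau\}.
\]
Alternative (i) of Lemma \ref{lem:dichotomy} is impossible, since Lemma \ref{lem:relay} would give $\nu(z_1)>\dots>\nu(z_l)>\nu(z_1)$. So there is a subfamily $\mathcal C$ as in (ii).

For each $P\in\mathcal C$, choose $a_P\in\mathbb C$ with
\[
 |\{y\in3P:|b(y)-a_P|>3\tau\}|\le\lambda_1|3P|=\lambda_0|P|/2 .
\]
If $P,P'\in\mathcal C$ touch, then $P\subset3P\cap3P'$, and the two exceptional sets do not cover $P$. Hence $|a_P-a_{P'}|\le6\tau$. By connectedness, all the $a_P$ are within $6j^n\tau$ of one number $a$. Thus $|b-a|\le(6j^n+3)\tau$ on $Q_0$ outside a set of measure at most $\lambda_0$. In other words,
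\[
 \omega_{\lambda_0}(b;Q_0)\le(6j^n+3)\tau .
\]

If $\tau=0$, take $P_1=P_2=P'=Q_0$ and $f_{ij}=0$. Otherwise take an admissible triple at which the maximum in \eqref{tau} is attained. For $x\in P'$,
\[
 \tau\le\sum_{i=1}^2\big(\omega_{P_i}+|b(x)-c_{P_i}|\big).
\]
It remains to apply Proposition \ref{prop:pair} to $P_1\to P'$ and to $P_2\to P'$.
\end{proof}

\begin{remark}
Lemma \ref{lem:dichotomy} is proved by compactness. The argument therefore gives no explicit dependence on $\Omega$ for the constant in Theorem \ref{thm:main}.
\end{remark}

\section{Examples and applications}

\subsection{The packing property}
Theorem \ref{thm:doubling}(2) allows every $\mu$. For general rough kernels this is impossible, even in the doubling setting. In particular, the packing property cannot be omitted from Theorem \ref{thm:doubling}(1) or from Theorem \ref{thm:main}(1).

\begin{proposition}
Let $n=2$ and $\alpha=k=1$. There are a bounded $\Omega\ge0$ satisfying \eqref{hemi}, and $X,Y,\mu$ satisfying \eqref{scaling} and {\rm(a)}, for which the estimate $\|b\|_{BMO_\mu}\lesssim\|[b,T]\|_{X\to Y}$ fails.
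\end{proposition}

\begin{proof}
Identify $\mathbb S^1$ with $\R/\mathbb Z$. Remove the open arcs of radius $4^{-j}/10$ centred at the points $m2^{-j}$, for all $j\ge1$ and $m\in\mathbb Z$. The remaining closed set $F$ has measure at least $4/5$, so $\Omega=\chi_F$ satisfies \eqref{hemi}. Every arc of length $t$ contains a point at distance $\gtrsim t^2$ from $F$. Put
\[
 d(x)=\dist(x/|x|,F),\qquad w(x)=\frac{\min\{|x|,1\}^3}{\log(e+1/d(x))},
\]
with $w=0$ where $d=0$. Let $\|f\|_X=\|f\|_{L^1}+\|f\|_{L^\infty}$, and let $\|f\|_Y=\|fw\|_{L^\infty}$. The latter is only a seminorm, which the basic assumptions allow. Define $\mu$ by equality in \eqref{scaling}, with $C_0=1$.

We check (a). If $\dist(Q,0)\le10\ell(Q)$, then $\|\chi_Q\|_Y\sim\|\chi_{2Q}\|_Y\sim\min\{\ell(Q),1\}^3$. Otherwise $|x|\sim\dist(Q,0)$ on $2Q$. With $t=\ell(Q)/\dist(Q,0)$ we then have $\sup_Qd\gtrsim t^2$, and hence
\[
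 \sup_{2Q}d\le\sup_Qd+Ct\lesssim\big(\sup_Qd\big)^{1/2}.
\]
So $\|\chi_{2Q}\|_Y\lesssim\|\chi_Q\|_Y$ in both cases.

For small $r>0$, let $b_r=r^{-2}\chi_{B(0,r)}$. The cube $[-1,1]^2$ shows that $\|b_r\|_{BMO_\mu}\gtrsim1$. Let $\|f\|_X\le1$. Then $|Tf|\lesssim1$, so $w|b_rTf|\lesssim r$. Also $|T(b_rf)(x)|\lesssim(r+|x|)^{-1}$, so $w|T(b_rf)|\lesssim r$ for $|x|\le\sqrt r$. For $|x|>\sqrt r$ we have $T(b_rf)(x)=0$ unless $d(x)\lesssim r/|x|\le\sqrt r$. Altogether,
\[
 \|[b_r,T]\|_{X\to Y}\lesssim\frac1{\log(1/r)}\to0\quad\text{as }r\to0.\qedhere
\]
\end{proof}

\subsection{$BMO$ and commutators on arbitrary function spaces}
When $X=Y$, $\alpha=0$ and $\mu(Q)=|Q|$, condition \eqref{scaling} holds automatically. Theorem \ref{thm:main} then gives a characterization of the admissible kernels.

\begin{corollary}
Let $\alpha=0$, $k\ge1$, $1\le p<\infty$ and $\Omega\in L^1(\Sph)$. The following are equivalent.
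\begin{enumerate}[(1)]
\item $\Omega$ does not vanish a.e.\ on any open hemisphere.
\item For every $X$ satisfying the basic assumptions, the boundedness of $T_b^k$ on $X$ implies $b\in BMO$.
\item For every weight $w$, the boundedness of $T_b^k$ on $L^p(w)$ implies $b\in BMO$.
\end{enumerate}
In that case $\|b\|_{BMO}^k\le C(n,k,\Omega)\|T_b^k\|_{X\to X}$ for all normed spaces $X$ satisfying the basic assumptions.
\end{corollary}

Here and below, a weight is a locally integrable function that is positive a.e.

\subsection{Lipschitz spaces and commutators with arbitrary weights}
For $k=1$, $\beta=0$ and $p>1$, the strong-type version of the next result is proved in \cite[Section 4]{GLW}. There $w^p$ is doubling, and $\Omega$ has an open set of uniform Lebesgue points.

\begin{corollary}
Let $0<p\le q<\infty$, $0\le\beta\le1$ and $1/p-1/q=(\alpha+k\beta)/n$. Let $w^q$ be a weight, and let $\Omega\in L^1(\Sph)$ be nonzero. Assume that \eqref{hemi} holds, or that one of $w^p$, $w^q$ is doubling. If $T_b^k$ is bounded from $L^p(w^p)$ to $L^{q,\infty}(w^q)$, then $b\in BMO$ when $\beta=0$, and $b\in{\rm Lip}_\beta$ when $\beta>0$.
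\end{corollary}

\begin{proof}
H\"older's inequality gives $w^p(Q)^{1/p}\le w^q(Q)^{1/q}|Q|^{1/p-1/q}$. This is \eqref{scaling} with $\mu(Q)=|Q|^{1+\beta/n}$. Apply Theorem \ref{thm:main} or Theorem \ref{thm:doubling}.
\end{proof}

\subsection{$BMO$ and weak-type endpoint estimates}
The necessity of $BMO$ for the $L\log L$ estimate was proved for Lipschitz kernels in \cite{A,GLW}. Wen and Wu \cite{WW} obtained it for all nonzero $\Omega\in L^1(\Sph)$, with $k=1$ and $w\in A_1$. Since the function $\nu$ in Proposition \ref{prop:ordered} is arbitrary, we can dispense with the condition on the weight.

\begin{corollary}
Let $\alpha=0$, let $\Omega\in L^1(\Sph)$ be nonzero, and let $w$ be a weight. Assume that \eqref{hemi} holds or that $w$ is doubling. Let $\Phi:[0,\infty)\to[0,\infty)$ be increasing, with $\Phi(0+)=0$. Suppose that
\[
 w(\{|T_b^kf|>t\})\le\int_{\R^n}\Phi(|f|/t)\,w
\]
for all $t>0$ and all bounded $f$ with compact support. Then $b\in BMO$.
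\end{corollary}

\begin{proof}
Assume \eqref{hemi}, and let $Q$ be a cube with $\omega_{\lambda_0}(b;Q)>0$. Apply Proposition \ref{prop:ordered} with $\nu(P)=w(P)$, and put $t=\omega_{\lambda_0}(b;Q)^k/(5C)$. The four sets $\{|T_b^kf_{ij}|>t\}$ cover almost all of $P'$. Hence
\[
 w(P')\le2\Phi(1/t)\big(w(P_1)+w(P_2)\big)\le4\Phi(1/t)\,w(P').
\]
Thus $\Phi(1/t)\ge1/4$, which bounds $t$ independently of $Q$. Now \eqref{JS} gives $b\in BMO$. If $w$ is doubling, argue in the same way from \eqref{pointwise} and $w(Q)\lesssim w(Q')$.
\end{proof}

\end{document}
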